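\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\chior}{\chi_{\mathrm{or}}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\ffor}{f_{\mathrm{forest}}}
\newcommand{\fpath}{f_{\mathrm{path}}}

\title[Doubly exponential order chromatic numbers]
  {Doubly Exponential Order Chromatic Numbers and Edge-Ordered Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The order chromatic number $\chi_{\mathrm{or}}(H)$ of an edge-ordered graph
$H$ is the least chromatic number of a graph all of whose edge-orderings
contain $H$.  It determines the Tur\'an density of $H$ and may be infinite.
Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos, and Vizer asked how large it
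can be when it is finite, and gave exponential examples.  We prove that the
largest finite value among $n$-vertex edge-ordered graphs is
$2^{2^{\Theta(n)}}$, and that bipartite graphs attain this order of growth.
Under the restriction that the girth exceeds a fixed $g$, the maximum is
$2^{2^{n^{\Theta(1/g)}}}$.  For forests it is $2^{2^{(\log n)^{2+o(1)}}}$,
which is still superexponential.  The lower bounds come from one
construction, which converts a two-coloring of the pairs of $[m]$ avoiding a
prescribed pattern into a single edge-ordered graph of finite order
chromatic number greater than $2^m$.  The upper bounds come from a
comparison with ordered Ramsey numbers.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs, and logarithms are to base two.
An \emph{edge-ordered graph} is a graph with a linear order $\prec$ on its
edges.  It \emph{contains} an edge-ordered graph $H$ if some subgraph is
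isomorphic to $H$ by a map that preserves the edge order.  Otherwise it
\emph{avoids} $H$.  We assume throughout that $H$ has at least one edge.

The \emph{order chromatic number} $\chior(H)$ is the least chromatic number
of a graph $G$ such that every edge-ordering of $G$ contains $H$.  If there
is no such graph, then $\chior(H)=\infty$.  Gerbner, Methuku, Nagy,
P\'alv\"olgyi, Tardos, and Vizer~\cite{GerbnerEtAl2023} introduced this
parameter and proved an Erd\H{o}s--Stone--Simonovits theorem for it.  If
$\chior(H)$ is finite, the maximum number of edges in an $N$-vertex
edge-ordered graph avoiding $H$ is
\[
  \left(1-\frac1{\chior(H)-1}+o(1)\right)\frac{N^2}{2}.
\]

Unlike the chromatic number, $\chior(H)$ can be finite and yet much larger
than the order of $H$.  Let
\[
  f(n):=\max\{\chior(H):|V(H)|\le n,\ \chior(H)<\infty\}.
\]
The problem of determining the growth of $f$ was raised
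in~\cite{GerbnerEtAl2023}, where an exponential lower bound and a triply
exponential upper bound were proved; see also the discussion by Kucheriya
and Tardos~\cite{KucheriyaTardos2023}.  Reiher, R\"odl, Sales, Sames, and
Schacht~\cite{ReiherEtAl2022} studied Leeb's theorem, which finds a
canonically ordered clique in every large edge-ordered complete graph.
Their upper bound improves the estimate for $f$, giving
\begin{equation}\label{eq:known}
  2^{\Omega(n)}\le f(n)\le 2^{2^{n^{O(1)}}}.
\end{equation}

They also proved a doubly exponential lower bound for Leeb's theorem.  For
graphs, both of their bounds were found independently by Conlon, Fox, and
Sudakov in unpublished work cited in~\cite{ReiherEtAl2022}.  This lower
bound does not carry over to $f$, because finiteness of $\chior(H)$ is a
strong restriction on a single graph.  Every edge-ordering of $K_4$ has
infinite order chromatic number, and Araujo, Piga, Treglown, and
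Xiang~\cite{AraujoEtAl2023} showed that $\chior(H)<\infty$ forces the
underlying graph of $H$ to be $4$-colorable.  Our main theorem shows that
the growth of $f$ is nevertheless doubly exponential, and determines the
top exponent up to a constant factor.

\begin{theorem}\label{thm:main}
We have
\[
  \frac{n}{112}-O(1)\le\log\log f(n)\le24n.
\]
The lower bound is attained by edge-ordered bipartite graphs.
\end{theorem}

Short cycles are not needed for doubly exponential growth.  Define $f_g(n)$
in the same way as $f(n)$, with the maximum restricted to graphs of girth
greater than $g$.

\begin{theorem}\label{thm:girth}
For every $g\ge4$ there are constants $c_g,C_g>0$ such that, for all
sufficiently large $n$,
\[
  c_g\,n^{1/(g-1)}\le\log\log f_g(n)
  \le C_g\,n^{1/\lfloor g/2\rfloor}(\log n)^2.
\]
\end{theorem}

Kucheriya and Tardos~\cite{KucheriyaTardos2023} asked for the largest finite
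order chromatic number of an edge-ordered path.  Let $\ffor(n)$ and
$\fpath(n)$ be the maxima over forests and over paths with at most $n$
vertices.  For forests the growth lies strictly between singly and doubly
exponential.  For paths we obtain only partial information.

\begin{theorem}\label{thm:forests}
There are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
  c\,\frac{(\log n)^2}{\log\log n}\le\log\log\ffor(n)\le C(\log n)^2.
\]
Moreover, $2^{n/4-O(1)}\le\fpath(n)\le2^{n^{C\log n}}$.
\end{theorem}

The lower bounds for general graphs, large girth, and forests all follow
from Theorem~\ref{thm:realization}.  Its host ordering is a multipartite
variant of the ordering in~\cite[Section~2]{ReiherEtAl2022}, which is based
on the stepping-up construction of Erd\H{o}s, Hajnal, and
Rado~\cite{ErdosHajnalRado1965}.  The new ingredient is the forbidden graph.
It has to fit into all four canonical orderings, and it also has to prevent
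its vertices from collecting in a few classes of the host.  We achieve this
with pairs of vertices that play opposite roles in the min and inverse min
orderings.  Whatever the embedding, one vertex of each pair must leave a
fixed branch of the host within a prescribed range of levels.

The upper bounds follow from Theorem~\ref{thm:upper}, which bounds
$\log\chior(H)$ by a power of an ordered Ramsey number.  Its proof starts
with the method of Erd\H{o}s and Rado~\cite{ErdosRado1952}.  For forests we
adapt the product colorings used by Conlon, Fox, Lee, and
Sudakov~\cite{ConlonEtAl2017} for ordered matchings; a similar bound for
matchings was proved by Balko, Cibulka, Kr\'al, and
Kyn\v{c}l~\cite{BalkoEtAl2020}.  Open questions are collected in
Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:preliminaries}

Write the edges of the complete graph on $[n]$ as $ij$ with $i<j$.  Its
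\emph{min}, \emph{inverse min}, \emph{max}, and \emph{inverse max} orderings
compare edges lexicographically by the keys
\[
  (i,j),\qquad(i,-j),\qquad(j,i),\qquad(j,-i),
\]
respectively.  These are the four \emph{canonical orderings}.  We use the
following criterion from~\cite[Theorem~2.4]{GerbnerEtAl2023}.

\begin{theorem}\label{thm:finite}
An edge-ordered graph $H$ on $n$ vertices satisfies $\chior(H)<\infty$ if
and only if each of the four canonical orderings of $K_n$ contains $H$.
\end{theorem}

The criterion can be checked as follows.  Split the edge order of $H$ into
consecutive stars with distinct designated centers, and order $V(H)$ so that
the centers appear in the order of their stars.  Suppose that every center
precedes the leaves of its star.  If the leaves of each star increase along
the edge order, we obtain a copy of $H$ in the min ordering.  If they
decrease, we obtain a copy in the inverse min ordering.  If instead every
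center follows the leaves of its star, the same two conditions give copies
in the max and inverse max orderings.

For vertex-ordered graphs $F_1,F_2$, let $r_<(F_1,F_2)$ be the least $R$
such that every red/blue coloring of the pairs of $[R]$ has an
order-preserving red copy of $F_1$ or blue copy of $F_2$.  Put
\[
  \rho(H):=\max r_<(F_1,F_2),
\]
where $F_1$ and $F_2$ range over the vertex orderings of the underlying
graph of $H$.  If $H$ has $n$ vertices, the Erd\H{o}s--Szekeres
bound~\cite{ErdosSzekeres1935} gives $\rho(H)\le4^n$.  Conlon, Fox, Lee, and
Sudakov~\cite{ConlonEtAl2017} proved that every $d$-degenerate
vertex-ordered graph $F$ on $n$ vertices satisfies
$r_<(F,F)\le2^{O(d(\log n)^2)}$, with an absolute implied constant.
Applying this to the disjoint union of $F_1$ and $F_2$ gives
\begin{equation}\label{eq:degenerate}
  \log\rho(H)=O\bigl(d(\log n)^2\bigr)
\end{equation}
whenever $H$ is $d$-degenerate.

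We next define the host orderings.  Let $m,K\ge1$, and let
$c(\ell,\lambda)\in\{0,1\}$, $1\le\ell<\lambda\le m$, be a coloring of the
pairs of $[m]$.  The graph $G(c,K)$ is complete $2^m$-partite, with one
class of size $K$ for each word in $\{0,1\}^m$.  The vertices within a
class are indexed by $[K]$.  We write $x(\ell)$ for the $\ell$th letter of
the word of a vertex $x$.  Let $\delta(x,y)$ be the first position at which
the words of $x$ and $y$ differ, with $\delta(x,y)=m+1$ if they agree.  For
a word $\sigma$ of length at most $m$, let $V_\sigma$ be the set of vertices
whose word begins with $\sigma$.  For $|\sigma|<m$, let $E_\sigma$ be the
set of edges between $V_{\sigma0}$ and $V_{\sigma1}$.

For $\ell\in[m]$, order each set $V_\tau$ with $|\tau|=\ell$
lexicographically by the key
\[
  \bigl(x(\ell+1)\oplus c(\ell,\ell+1),\ \ldots,\ x(m)\oplus c(\ell,m),\
  \text{index of }x\bigr),
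\]
where $\oplus$ is addition modulo two.  Denote this order by $<_\ell$.  If
$\tau'$ extends $\tau$, then $V_{\tau'}$ is an interval of $<_\ell$.  If
$\ell<\lambda=\delta(x,y)\le m$, then
\begin{equation}\label{eq:twist}
  x<_\ell y\quad\Longleftrightarrow\quad x(\lambda)=c(\ell,\lambda).
\end{equation}

The edges inside $V_\sigma$ are ordered recursively.  First come the edges
of $E_\sigma$, then those inside $V_{\sigma0}$, and then those inside
$V_{\sigma1}$.  With $\ell=|\sigma|+1$, two edges of $E_\sigma$ are compared
by applying $<_\ell$ to their ends in $V_{\sigma0}$.  If these coincide, we
apply $<_\ell$ to their ends in $V_{\sigma1}$.  The empty word gives the
edge order of $G(c,K)$.

\begin{lemma}\label{lem:host}
The edge order of $G(c,K)$ has the following properties.
\begin{enumerate}
  \item The edges inside $V_\sigma$ form an interval, and $E_\sigma$ is an
  initial segment of it.
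  \item If $xy\prec xy'$, then $\delta(x,y)\le\delta(x,y')$.  If both values
  equal $\ell$, then the two edges lie in the same set $E_\sigma$ and
  $y<_\ell y'$.
  \item Suppose that $x_0x_1\prec e\prec x_1x_2\prec e'\prec x_2x_3$, where
  $x_1\notin e$ and $x_2\notin e'$.  Then $\delta(x_0,x_1)<\delta(x_2,x_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds by construction.  For (2), let $xy'\in E_\sigma$.  If
$\delta(x,y)>\delta(x,y')$, then $xy$ lies inside $V_\sigma$ but not in
$E_\sigma$, so $xy'\prec xy$.  If the two values are equal, then
$xy\in E_\sigma$.  The two edges are then compared by applying $<_\ell$ to
$y$ and $y'$, whichever side contains $x$.

For (3), part (2) gives
$\delta(x_0,x_1)\le\delta(x_1,x_2)\le\delta(x_2,x_3)$.  If equality holds
throughout, these three edges lie in one set $E_\sigma$, and by (1) so do
$e$ and $e'$.  One of $x_1,x_2$ belongs to $V_{\sigma0}$, so its edges in
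$E_\sigma$ are consecutive.  But $e$ separates two such edges at $x_1$, and
$e'$ separates two at $x_2$.
\end{proof}

Every $2^m$-colorable graph is a subgraph of $G(c,K)$ for some $K$.  Hence
\begin{equation}\label{eq:host-bound}
  G(c,K)\text{ avoids $H$ for every $K$}
  \quad\Longrightarrow\quad\chior(H)>2^m.
\end{equation}

\section{Edge-ordered realizations}\label{sec:realization}

A \emph{pattern} of order $r$ is a bipartite graph $\Gamma$ on
$[r]=A\sqcup B$, together with a partition
\[
  N_\Gamma(j)=N_j^0\sqcup N_j^1\qquad(j\in B),
\]
such that $i<j$ for every edge $ij$ with $i\in A$ and $j\in B$.  A
two-coloring $c$ of the pairs of $[m]$ \emph{admits} $\Gamma$ if there are
$\ell_1<\cdots<\ell_r$ in $[m]$ with the following property: for every
$j\in B$ there is $s\in\{0,1\}$ such that $c(\ell_i,\ell_j)$ is the same for
all $i\in N_j^s$.  Forests have infinite girth by convention.

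\begin{theorem}\label{thm:realization}
For every pattern $\Gamma$ of order $r$ there is an edge-ordered bipartite
graph $H_\Gamma$ satisfying
\[
  |V(H_\Gamma)|\le14r+5,\qquad
  \girth(H_\Gamma)\ge\girth(\Gamma),\qquad
  \chior(H_\Gamma)<\infty.
\]
If some two-coloring of the pairs of $[m]$ does not admit $\Gamma$, then
$\chior(H_\Gamma)>2^m$.
\end{theorem}

To construct $H_\Gamma$, put $T=4r+1$.  Take a star with center $z$ and
edges $e_t=za_t$ for $0\le t\le T$, and a disjoint path with edges
$f_t=b_{t-1}b_t$ for $1\le t\le T$.  Order these edges alternately:
\[
  e_0\prec f_1\prec e_1\prec f_2\prec\cdots\prec f_T\prec e_T.
\]
Add new vertices $p_i,q_i$ for $i\in[r]$, a vertex $w_i$ for $i\in A$, and
vertices $u_j,v_j,y_j^0,y_j^1$ for $j\in B$.  The remaining edges form
blocks $P_1,\ldots,P_{r+1}$, and $P_i$ is inserted immediately after
$e_{4i-4}$.
\begin{itemize}
  \item For $i\in A$, the block $P_i$ is a star with center $w_i$.  Along
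  the edge order, its leaves are first the vertices $y_j^0$ with
  $i\in N_j^0$, by increasing $j$; then $p_i$; and then the vertices $y_j^1$
  with $i\in N_j^1$, by decreasing $j$.
  \item For $j\in B$, the block $P_j$ consists of the four edges
  \[
    u_jy_j^0\prec u_jv_j\prec u_jy_j^1\prec v_jp_j.
  \]
  \item The block $P_{r+1}$ is the matching
  $p_1q_1\prec\cdots\prec p_rq_r$.
\end{itemize}

\begin{lemma}\label{lem:canonical}
Each of the four canonical orderings of the complete graph on
$|V(H_\Gamma)|$ vertices contains $H_\Gamma$.
\end{lemma}

\begin{proof}
We use the test following Theorem~\ref{thm:finite}.  The edges at each
$w_i$ form one star, and so do the three edges at each $u_j$.  Every other
edge is a star by itself.  The center of $e_t$ is $a_t$, and the center of
$p_iq_i$ is $q_i$.  The centers of $f_t$ and $v_jp_j$ depend on the
ordering.

For the max ordering, give $f_t$ the center $b_t$ and give $v_jp_j$ the
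center $p_j$.  List the vertices that are not centers first.  Begin with
the $y_j^0$ by increasing $j$, end with the $y_j^1$ by decreasing $j$, and
put the other noncenters between them.  Then list the centers in the order
of their stars.  The only leaves that are also centers are $b_{t-1}$ in
$f_t$, for $t\ge2$, and $p_j$ in $p_jq_j$, for $j\in B$.  Each is the center
of an earlier star.  Thus every center follows its leaves, and the leaves of
the stars at $w_i$ and $u_j$ increase.  Reversing the list of noncenters
gives the inverse max ordering.

For the min ordering, give $f_t$ the center $b_{t-1}$ and give $v_jp_j$ the
center $v_j$.  List the centers in the order of their stars, and insert
$y_j^0$ between $u_j$ and $v_j$ for each $j\in B$.  Append
$z,b_T,p_1,\ldots,p_r$, followed by the $y_j^1$ by decreasing $j$.  The
neighbors of $y_j^0$ are $u_j$ and some vertices $w_i$ with $i<j$, so they
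all precede $y_j^0$.  The only leaves that are also centers are $b_t$ in
$f_t$, for $t<T$, and $v_j$ in the star at $u_j$.  Each is the center of a
later star.  Thus every center precedes its leaves, and again the leaves of
the stars at $w_i$ and $u_j$ increase.

Finally, exchange the positions of $y_j^0$ and $y_j^1$ in this list for
every $j\in B$.  Every center still precedes its leaves, and the leaves of
the stars at $w_i$ and $u_j$ now decrease.  This gives the inverse min
ordering.
\end{proof}

\begin{lemma}\label{lem:extraction}
If $G(c,K)$ contains $H_\Gamma$, then $c$ admits $\Gamma$.
\end{lemma}

\begin{proof}
Identify $H_\Gamma$ with its copy.  Put $d(x)=\delta(x,z)$ and
$L_t=d(a_t)\le m$, and let $\sigma_t$ consist of the first $L_t-1$ letters
of the word of $z$.  Then
\[
  e_t\in E_{\sigma_t},\qquad V_{\sigma_t}=\{x:d(x)\ge L_t\}.
\]
Lemma~\ref{lem:host}(2) gives $L_0\le L_1\le\cdots\le L_T$.  If
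$L_t=L_{t+3}$, then all edges between $e_t$ and $e_{t+3}$ lie in
$E_{\sigma_t}$.  This contradicts Lemma~\ref{lem:host}(3), applied to
$f_{t+1}\prec e_{t+1}\prec f_{t+2}\prec e_{t+2}\prec f_{t+3}$.  Hence
$L_t<L_{t+3}$.  With $\alpha_i=L_{4i-4}$ and $\beta_i=L_{4i-3}$, we obtain
\begin{equation}\label{eq:windows}
  \alpha_1\le\beta_1<\alpha_2\le\beta_2<\cdots<\alpha_{r+1}
  \le\beta_{r+1}\le m.
\end{equation}

We claim that
\begin{equation}\label{eq:block}
  \alpha_i\le\min\{d(x),d(y)\}\le\beta_i
  \qquad\text{for every edge }xy\in P_i.
\end{equation}
Both $e_{4i-4}$ and $e_{4i-3}$ lie inside $V_{\sigma_{4i-4}}$, and $xy$ is
between them.  So $xy$ lies inside this set as well, which gives the lower
bound.  If $d(x)$ and $d(y)$ both exceeded $\beta_i$, then $xy$ would lie
inside $V_{\sigma_{4i-3}}$ but not in $E_{\sigma_{4i-3}}$.  It would
therefore follow $e_{4i-3}$, a contradiction.  This proves the claim.

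Applying~\eqref{eq:block} to $P_{r+1}$ gives
\begin{equation}\label{eq:deep}
  d(p_i)\ge\alpha_{r+1}>\beta_r\qquad(i\in[r]).
\end{equation}
Applying it next to the edges $w_ip_i$ and $v_jp_j$ gives
\[
  d(w_i)\in[\alpha_i,\beta_i]\quad(i\in A),\qquad
  d(v_j)\in[\alpha_j,\beta_j]\quad(j\in B).
\]

Fix $j\in B$.  We show that $d(y_j^s)\le\beta_j$ for some $s\in\{0,1\}$.
Suppose instead that $y_j^0$ and $y_j^1$ both belong to
\[
  W=\{x:d(x)>\beta_j\}.
\]
By~\eqref{eq:block}, $k:=d(u_j)\le\beta_j$, and so
$\delta(u_j,y_j^0)=\delta(u_j,y_j^1)=k$.  Since
$u_jy_j^0\prec u_jv_j\prec u_jy_j^1$, Lemma~\ref{lem:host}(2) gives
$\delta(u_j,v_j)=k$ and
\[
  y_j^0<_k v_j<_k y_j^1.
\]
The set $W$ has the form $V_\tau$ with $|\tau|=\beta_j\ge k$, so it is an
interval of $<_k$.  Thus $v_j\in W$, contrary to $d(v_j)\le\beta_j$.

For each $j\in B$, choose $s_j$ with $d(y_j^{s_j})\le\beta_j$, and put
$\ell_j=d(y_j^{s_j})$.  By~\eqref{eq:block}, also $\ell_j\ge\alpha_j$.  For
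$i\in A$, put $\ell_i=d(w_i)$.  Then $\ell_1<\cdots<\ell_r\le m$
by~\eqref{eq:windows}.

Let $j\in B$, $s=s_j$, $y=y_j^s$, and $i\in N_j^s$.  Since $i<j$,
\eqref{eq:deep} gives $d(w_i)<d(y)<d(p_i)$.  Consequently,
\[
  \delta(w_i,y)=\delta(w_i,p_i)=\ell_i,\qquad\delta(y,p_i)=\ell_j.
\]
By the definition of $P_i$, we have $w_iy\prec w_ip_i$ exactly when $s=0$.
By Lemma~\ref{lem:host}(2) and~\eqref{eq:twist}, we have
$w_iy\prec w_ip_i$ exactly when $y(\ell_j)=c(\ell_i,\ell_j)$.  Therefore
\[
  c(\ell_i,\ell_j)=y(\ell_j)\oplus s.
\]
The right side does not depend on $i$, so $c$ admits $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
The star and the path have $8r+5$ vertices together, and each $i\in[r]$
contributes at most six more.  Every cycle of $H_\Gamma$ lies in the
subgraph $H'$ induced by the vertices $w_i,u_j,y_j^0,y_j^1$, because all
other vertices can be removed by repeatedly deleting vertices of degree at
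most one.  The vertices $y_j^s$ form one side of a bipartition of $H'$, so
$H_\Gamma$ is bipartite.  Contracting each path $y_j^0u_jy_j^1$ turns $H'$
into $\Gamma$, and creates no parallel edges since
$N_j^0\cap N_j^1=\varnothing$.  A cycle of $H'$ becomes a nonempty closed
trail of $\Gamma$ that is no longer than the cycle.  Hence
$\girth(H_\Gamma)\ge\girth(\Gamma)$.

Lemma~\ref{lem:canonical} and Theorem~\ref{thm:finite} show that
$\chior(H_\Gamma)$ is finite.  The last assertion follows from
Lemma~\ref{lem:extraction} and~\eqref{eq:host-bound}.
\end{proof}

\section{Quantitative bounds}\label{sec:bounds}

We begin with the general upper bound.

\begin{theorem}\label{thm:upper}
Let $H$ be an edge-ordered graph with $\chior(H)<\infty$, and put
$R=\rho(H)$.  Every edge-ordering of the complete graph on $2^{R^{12}}$
vertices contains $H$.  In particular,
\[
  \log\log\chior(H)\le12\log\rho(H).
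\]
\end{theorem}

\begin{proof}
Put $M=R^4\ge16$ and $Q=2M^{2M}$.  Then $Q^M\le2^{M^3}=2^{R^{12}}$.  Fix an
edge-ordering of the complete graph, and let $S_0$ be its vertex set.

We choose vertices $x_1,\ldots,x_M$ and sets
$S_0\supset S_1\supset\cdots\supset S_M$ with $|S_l|\ge Q^{M-l}$.  At step
$l$, choose any $x_l\in S_{l-1}$.  Classify each
$x\in S_{l-1}\setminus\{x_l\}$ by the ranks of $x_1x,\ldots,x_lx$ among the
edges spanned by $x_1,\ldots,x_l,x$.  There are at most $M^{2M}$ classes, so
a largest class $S_l$ has at least $|S_{l-1}|/Q$ elements.  At the end,
choose $x_\infty\in S_M$ and put $a_k=x_kx_\infty$.

Since $x_l$ and $x_\infty$ both lie in $S_{l-1}$, replacing $x_l$ by
$x_\infty$ preserves the order of the edges spanned by $x_1,\ldots,x_l$.  By
the Erd\H{o}s--Szekeres theorem~\cite{ErdosSzekeres1935}, we may pass to a
subsequence of length $R^2$ on which the edges $a_k$ are monotone.
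Reversing the edge order of $H$ changes neither $\chior(H)$ nor $\rho(H)$.
After reversing the edge orders of both $H$ and the host if necessary, we
may therefore assume that $a_1\prec\cdots\prec a_{R^2}$.  We then have
\begin{align}
  x_ix_j\prec x_kx_l\ &\Longleftrightarrow\ x_ix_j\prec a_k
    &&(i<j<l,\ k<l),\label{eq:end-one}\\
  x_il_{\phantom{l}}\hspace{-1em}x_l\prec x_kx_l\ &\Longleftrightarrow\ i<k
    &&(i,k<l).\label{eq:end-two}
\end{align}

It suffices to find $R$ vertices and a red/blue coloring of the edges
between them such that each color class is ordered by one of the four
canonical keys, for some order of the vertices.  Indeed,
Theorem~\ref{thm:finite} then assigns to each color a vertex ordering of $H$
whose monochromatic copies in that color are edge-ordered copies of $H$.
The definition of $R$ supplies such a copy in one of the two colors.

Split $[R^2]$ into consecutive pieces
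\[
  \{t_1\},\ I_1,\ \{t_2\},\ I_2,\ \ldots,\ I_{R-1},\ \{t_R\},
  \qquad |I_s|=R.
\]
Call $I_s$ \emph{cut} if there are $i<j$ in $I_s$ with
$a_{\min I_s}\prec x_ix_j\prec a_{\max I_s}$.

Suppose first that some $I=I_s$ is not cut.  For $i<j$ in $I$, color
$x_ix_j$ red if it precedes $a_{\min I}$, and blue if it follows
$a_{\max I}$.  By~\eqref{eq:end-one} and~\eqref{eq:end-two}, the red edges
are ordered by the key $(j,i)$ and the blue edges by the key $(-j,i)$.  The
first is the max key.  The second is the inverse min key for the reversed
vertex order.

Suppose now that every $I_s$ is cut, and let $g_s$ be an edge witnessing
this.  Then $a_{t_s}\prec g_s\prec a_{t_{s+1}}$, and both ends of $g_s$ have
index less than $t_{s+1}$.  Put $z_s=x_{t_s}$.  For $s<s'$,
\eqref{eq:end-one} gives
\[
  g_{s-1}\prec z_sz_{s'}\prec g_s,
\]
where the first inequality is omitted for $s=1$.  Thus the edges on
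$z_1,\ldots,z_R$ are ordered primarily by their smaller end.  Color
$z_sz_{s'}$ red if it precedes $a_{t_s}$, and blue otherwise.  For
$s<s'<s''$, \eqref{eq:end-one} shows that $z_sz_{s'}\prec z_sz_{s''}$
exactly when $z_sz_{s'}$ is red.  Hence the red edges are ordered by the min
key and the blue edges by the inverse min key.
\end{proof}

For the lower bounds we apply Theorem~\ref{thm:realization} to a random
coloring.

\begin{lemma}\label{lem:random}
Let $\Gamma$ be a bipartite graph with $r$ vertices and $e\ge8r$ edges.
There is an edge-ordered bipartite graph $H$ with at most $14r+5$ vertices
such that $\girth(H)\ge\girth(\Gamma)$, $\chior(H)<\infty$, and
\[
  \log\log\chior(H)\ge\frac{e}{2r}-5.
\]
\end{lemma}

\begin{proof}
Number the vertices so that one side $A$ precedes the other side $B$.  Split
the neighborhood of each $j\in B$ as evenly as possible into $N_j^0$ and
$N_j^1$.  Put $m=\lfloor2^{e/(2r)-4}\rfloor\ge2^{e/(2r)-5}$, and color the
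pairs of $[m]$ independently and uniformly with two colors.

Fix $\ell_1<\cdots<\ell_r$.  If $j\in B$ has degree $d_j$, both parts of its
neighborhood have size at least $(d_j-1)/2$.  The probability that
$c(\ell_i,\ell_j)$ is constant on one of them is therefore at most
\[
  2\cdot2^{1-(d_j-1)/2}\le2^{3-d_j/2}.
\]
Different $j$ involve disjoint sets of pairs.  Summing over all sequences,
the probability that $c$ admits $\Gamma$ is at most
\[
  m^r\,2^{3r-e/2}\le2^{-r}<1.
\]
Theorem~\ref{thm:realization} now gives $\chior(H_\Gamma)>2^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:upper} and $\rho(H)\le4^n$.
For the lower bound, let $n$ be large and let $r$ be the largest even
integer with $14r+5\le n$.  Apply Lemma~\ref{lem:random} to $K_{r/2,r/2}$.
Here $e/(2r)=r/8=n/112-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
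Put $r=\lfloor(n-5)/14\rfloor$.  We use the deletion method of
Erd\H{o}s~\cite{Erdos1959}.  Keep each edge of $K_r$ with probability
$\varepsilon r^{-1+1/(g-1)}$, where $\varepsilon>0$ is small in terms of
$g$, and delete one edge from each cycle of length at most $g$.  For large
$r$, the expected number of remaining edges is $\Omega_g(r^{1+1/(g-1)})$.
Choose an outcome with at least this many edges, and pass to a spanning
bipartite subgraph with at least half of them.  Lemma~\ref{lem:random} gives
the lower bound.

For the upper bound, put $k=\lfloor g/2\rfloor$.  A graph of girth greater
than $2k$ and minimum degree $d\ge2$ has at least $(d-1)^k$ vertices.  Thus
a graph of girth greater than $g$ on at most $n$ vertices has degeneracy at
most $n^{1/k}+1$.  Now apply~\eqref{eq:degenerate} and
Theorem~\ref{thm:upper}.
\end{proof}

\section{Edge-ordered forests}\label{sec:forests}

A forest has too few edges for Lemma~\ref{lem:random}.  We replace the
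random coloring by a product coloring, following the approach
of~\cite{ConlonEtAl2017}.

\begin{lemma}\label{lem:forest-pattern}
For every sufficiently large $t$ there are a pattern $\Gamma$ of order at
most $t^6$, whose underlying graph is a forest, and an integer $m$ with
\[
  \log m=\Omega\!\left(\frac{(\log t)^2}{\log\log t}\right)
\]
such that some two-coloring of the pairs of $[m]$ does not admit $\Gamma$.
\end{lemma}

\begin{proof}
The vertex set of $\Gamma$ consists of $k=t^2$ consecutive \emph{cells}
$C_1<\cdots<C_k$.  For each triple $a<b<d$ in $[k]$, take a new star with
its center $j$ in $C_d$, two leaves in $C_a$, and two leaves in $C_b$.  Each
of $N_j^0$ and $N_j^1$ consists of one leaf from $C_a$ and one from $C_b$.
The centers form $B$ and the leaves form $A$.  This pattern has order
$5\binom k3\le t^6$, and every cell has at least two vertices.

Given a two-coloring $c_0$ of the pairs of $[t]$, call $U\subseteq[t]$
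\emph{uniform} if $c_0(\alpha,\gamma)=c_0(\beta,\gamma)$ for all
$\alpha<\beta<\gamma$ in $U$.  Put $s=\lceil2\log t\rceil+3$.  In a random
coloring, the expected number of uniform $s$-sets is at most
$t^s2^{-\binom{s-1}2}<1$.  Fix $c_0$ with no uniform $s$-set, and put
\[
  h=\left\lfloor\frac{\log(t/2)}{\log(2s)}\right\rfloor,\qquad m=t^h.
\]
Then $\log m$ has the required size.  Identify $[m]$ with $[t]^h$ in
lexicographic order.  Let $c$ color a pair of words by applying $c_0$ to
their first differing letters.

Suppose that words $\ell_1<\ell_2<\cdots$ witness that $c$ admits $\Gamma$.
We prove by induction on $e$, for $0\le e\le h$, that there are at least
$k/(2s)^e$ consecutive cells whose words all share a prefix of length $e$.
For $e=0$ we take all the cells.

Let $e<h$, and take $L\ge k/(2s)^e\ge2t$ such cells.  The next letter is
nondecreasing along their vertices, so it is constant on all but at most
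$t-1$ of these cells.  Call the cells on which it is constant \emph{pure},
and let $U$ be the set of their letters.  For $\alpha<\beta<\gamma$ in $U$,
choose three pure cells with these letters and consider the corresponding
star.  Whichever of its two parts is monochromatic, we obtain
$c_0(\alpha,\gamma)=c_0(\beta,\gamma)$.  Thus $U$ is uniform and $|U|<s$.
Some letter therefore occurs on at least $(L-t)/s\ge L/(2s)$ pure cells.
These cells are consecutive by monotonicity, which completes the induction.

For $e=h$, we obtain a cell on which all the words coincide.  This is
impossible, since the cell has at least two vertices.
\end{proof}

The same host orderings give exponential examples among paths.

\begin{lemma}\label{lem:path}
For every $m\ge1$ there is an edge-ordered path $P$ on $4m+7$ vertices with
$2^m<\chior(P)<\infty$.
\end{lemma}

\begin{proof}
Put $k=2m+1$.  Let $P$ be the path $x_k\cdots x_0\,u\,w\,u'\,y_0\cdots y_k$
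with edge order
\[
  uw\prec ux_0\prec u'w\prec u'y_0\prec x_0x_1\prec y_0y_1\prec\cdots
  \prec x_{k-1}x_k\prec y_{k-1}y_k.
\]
Write $Z$ for the list $x_1,y_1,\ldots,x_k,y_k$.  The vertex orders
\[
  \begin{gathered}
    (u,u',w,x_0,y_0,Z),\qquad(u,u',x_0,y_0,Z,w),\\
    (w,x_0,y_0,u,u',Z),\qquad(x_0,y_0,w,u,u',Z)
  \end{gathered}
\]
embed $P$ in the min, inverse min, max, and inverse max orderings,
respectively.  Hence $\chior(P)<\infty$.

Let $c$ be any two-coloring of the pairs of $[m]$.  In a copy of $P$ in
$G(c,K)$, Lemma~\ref{lem:host}(3) would give
\[
  \delta(x_0,x_1)<\delta(x_2,x_3)<\cdots<\delta(x_{2m},x_{2m+1}).
\]
These would be $m+1$ distinct elements of $[m]$.  So there is no such copy,
and~\eqref{eq:host-bound} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Forests are $1$-degenerate, so both upper bounds follow
from~\eqref{eq:degenerate} and Theorem~\ref{thm:upper}.  For the lower bound
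on forests, let $t$ be the largest integer with $14t^6+5\le n$.  Apply
Theorem~\ref{thm:realization} to the pattern in
Lemma~\ref{lem:forest-pattern}.  The graph $H_\Gamma$ has infinite girth, so
it is a forest, and $\log\log\chior(H_\Gamma)>\log m$.  The lower bound on
paths is Lemma~\ref{lem:path} with $m=\lfloor(n-7)/4\rfloor$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not optimized the constants in Theorem~\ref{thm:main}, and we do not
know whether $(\log\log f(n))/n$ converges.  The two exponents in
Theorem~\ref{thm:girth} come from the elementary lower and upper bounds on
the number of edges in a graph of given girth.  Any denser family of graphs
of large girth can be used in Lemma~\ref{lem:random}.

For forests, the bounds on $\log\log\ffor(n)$ differ by a factor
$\log\log n$.  The same factor separates the bounds for ordered matchings
in~\cite{ConlonEtAl2017}.  By Theorem~\ref{thm:realization}, any improvement
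of Lemma~\ref{lem:forest-pattern} carries over to $\ffor(n)$.

The question of Kucheriya and Tardos on paths is not settled here.
Theorem~\ref{thm:forests} rules out growth of the form
$2^{2^{n^{\varepsilon}}}$, but the graphs $H_\Gamma$ use vertices of degree
at least three in an essential way.  In Lemma~\ref{lem:extraction}, the
three edges at $u_j$ are what force $y_j^0$ or $y_j^1$ to leave the branch
of $z$.  Is $\fpath(n)\le2^{n^{O(1)}}$, or even $\fpath(n)=2^{\Theta(n)}$?

\end{document}
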